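# Nonperturbative quantification of disordered discrete time crystals beyond Fock-space localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The analytical theory of strongly disordered discrete time crystals is perturbative. For a perturbation of strength $\lambda$, it is expected to apply only to $L\lesssim1/\lambda$ spins. We give a rigorous theory of the disordered kicked Ising ring for all sizes up to $\lambda^{-p}$, with $p$ arbitrary, and make no assumption on localization or level statistics. With high probability, every Floquet eigenstate has cat-state order, and every quasienergy is $\pi$-paired to within $\lambda^{(1-\epsilon)L/n_{\rm op}}$, where $n_{\rm op}$ is the range of the perturbation. For a pulse error, the mean autocorrelator plateau, Edwards–Anderson parameter per site and mutual information fall short of their ideal values by $a\lambda$, $2a\lambda$ and $(\pi-2)a\lambda$, with one explicit constant $a$. The mean inverse participation ratio is $\frac12e^{-a\lambda L/2}$ for $L\ll\lambda^{-4/3}$, so spectral pairing outlives Fock-space localization. The plateau formula also holds in the infinite chain, up to time $\exp(\lambda^{-p})$ for every $p$.

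## I. Introduction

A discrete time crystal (DTC) responds at a multiple of the driving period, and this response is robust to perturbations [1–3]. In the standard example, a disordered Ising chain is flipped once per period. Its Floquet eigenstates are expected to be cat states whose quasienergies differ by $\pi$, up to an error exponentially small in the length $L$. This picture, which underlies experiments on quantum processors [4], assumes Floquet many-body localization (MBL) [5].

That assumption is delicate, because rare thermal regions may destroy localization [6]. The rigorous results on exact localization in disordered chains that we know concern static Hamiltonians. MBL has been proved assuming limited level attraction [7–9], and unconditionally for heavy-tailed weak links [9]. For regular disorder of coupling $\lambda$, it is known unconditionally on an event of probability at least $\exp(-\lambda^cL)$ [10], which is large only for $L\ll\lambda^{-c}$. Other results give long but finite lifetimes [11–13]. For the interacting DTC, exponentially accurate pairing rests on perturbation theory, assumed localization or numerics [3,14,15].

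Liu and Huang [16] recently argued that, for present devices, the useful problem is to quantify a DTC of large but finite size. They derived formulas without fitting parameters for four observables, using first-order eigenstates and a postulate that resonances occur in pairs. They also showed that the two quasienergies of a pair receive equal corrections below order $L/n_{\rm op}$. Their series presupposes a contour that isolates one of the $2^L$ levels, and its remainder is not estimated. They put the range of validity at $\lambda L\lesssim1$, where each eigenstate is localized in Fock space, and they treat this localization as a prerequisite for their pairing result.

Here we prove results that cover this range and extend far beyond it. They have two parts.

First, we establish spectral pairing and eigenstate order for the entire spectrum, at all polynomial sizes $L\le\lambda^{-p}$ and for every finite-range perturbation. Such systems may contain many resonances, including resonances among more than two levels.

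Second, we evaluate the four observables of Ref. [16] in closed form, with error bounds. Three of the formulas hold at all these sizes. The fourth, for the inverse participation ratio (IPR), resums all orders in $\lambda L$.

Several ingredients come from earlier work. The initial normal form is of the type used in Refs. [13,17]. Fractional powers of small denominators go back to Ref. [18] and were used for MBL in Refs. [7,10]. Our treatment of spectator spins parallels the gap diagrams of Ref. [10]. Cartan-type estimates were applied to level spacings in Ref. [19]. The two-level description of a resonant spin is that of Ref. [16], and its effect on static IPRs is familiar heuristically [20]. The new technical element is a short iteration that needs no diagrams and loses no spatial decay rate.

Section II describes the framework and the results for a pulse error. Section III treats other perturbations and longer chains, and Sec. IV concludes. All proofs are in Appendix A.

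## II. Illustration of the results

### A. General description of the framework

On a ring $\Lambda$ of $L$ spins with Pauli operators $X_j,Z_j$, consider

$$U=U_0e^{i\lambda V},\qquad U_0=e^{-i\sum_j(J_jZ_jZ_{j+1}+h_jZ_j)}\prod_jX_j. \tag{1}$$

Up to a global phase, this is the model of Ref. [16]. The $J_j$ are independent and uniform on $[J_0-W/2,J_0+W/2]$, with $W>0$. The perturbation $V=\sum_jV_j$ is nonrandom. Each $V_j$ is Hermitian, acts on $n_{\rm op}$ consecutive sites, and has norm at most a fixed constant.

**Theorem 1.** *Fix $p,q\ge1$ and $0<\epsilon<1$. There are $\lambda_0>0$ and $L_0$ with the following property. Let $0<\lambda<\lambda_0$ and $L_0\le L\le\lambda^{-p}$, and let the fields $h_j$ be arbitrary. Then, with probability at least $1-\lambda^q$:*

*(a) The spectrum of $U$ is simple. It splits into $2^{L-1}$ pairs $e^{i\omega},e^{i\omega'}$, each with*

$$\operatorname{dist}(\omega-\omega'-\pi,\,2\pi\mathbb Z)\le\lambda^{(1-\epsilon)L/n_{\rm op}}. \tag{2}$$

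*(b) There is a set of at least $(1-\epsilon)L$ sites such that, in every eigenstate and for all $j,k$ in this set,*

$$|\langle Z_jZ_k\rangle|\ge1-\lambda^{2-\epsilon},\qquad\langle Z_j\rangle=O(\lambda). \tag{3}$$

The proof diagonalizes $U^2$ in three stages.

1. A normal form of high but fixed order removes the nonresonant transitions. The resonant ones gather in sparse blocks.
2. Each block is diagonalized exactly. A block mixes at most $2^r$ configurations, where $r$ counts independent resonances and does not grow with the order of the normal form. This lets us prove the level-spacing estimate that we need.
3. The remainder is removed by a superconvergent iteration.

The third stage is where a standard iteration fails. A term on $n$ sites has exponentially many frequencies, and the smallest is exponentially small in $n$. Dividing by it reduces the decay rate at every scale. We instead postpone transitions whose frequency is too small, and we measure operators by a sum of fractional powers of their matrix elements. The postponed weight is small for most values of the not yet resolved digits of the $J_j$. Markov's inequality then closes the iteration.

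### B. Application to a specific model

Take $V=\sum_jX_j$, and let the $h_j$ be independent and uniform on $[0,2\pi]$. Write $\mathbb E$ for the average over disorder and, where relevant, over all eigenstates. Define

$$a=\sum_{n\in\mathbb Z}\Big[K\Big(\frac{n\pi}2\Big)+K\Big(\frac{n\pi}2-2J_0\Big)\Big],\qquad K(x)=\frac{\max(W-|x|,0)}{W^2}. \tag{4}$$

The parameters $J_0=1$, $W=1.6$ of Ref. [16] give $a\approx1.284$.

**Theorem 2.** *Fix $p\ge2$. There is $L_0$ such that the following hold as $\lambda\to0$, uniformly for $L_0\le L\le\lambda^{-p}$.*

**(1)** *Let ${\rm IPR}=\sum_s|\langle s|\psi\rangle|^4$. For $L\le\lambda^{-4/3}$ and each fixed integer $n\ge1$,*

$$\mathbb E\,(2\,{\rm IPR})^n=e^{-c_na\lambda L}+O(L^{1/2}\lambda^{2/3}),\qquad c_n=\frac1\pi\int_{\mathbb R}\Big[1-\Big(1-\frac1{2(1+u^2)}\Big)^n\Big]du. \tag{5}$$

*In particular, $c_1=1/2$ and $c_2=7/8$.*

**(2)** *The Edwards–Anderson parameter $\chi_{\rm EA}=(L-1)^{-1}\sum_{j\ne k}\langle Z_jZ_k\rangle^2$ satisfies*

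$$\mathbb E\,\chi_{\rm EA}/L=1-2a\lambda+O(\lambda^{8/7}). \tag{6}$$

**(3)** *The mutual information of any two distinct sites satisfies*

$$\mathbb E\,I_{jk}=\ln2-(\pi-2)a\lambda+O(\lambda^{8/7}). \tag{7}$$

The fourth observable is the autocorrelator averaged over initial Fock states,

$$C(t)=(-1)^t\,2^{-L}\operatorname{Tr}[U^{-t}Z_jU^tZ_j].$$

Here no upper bound on $L$ is needed.

**Theorem 3.** *Fix $p\ge2$ and $0<\epsilon<1$. Put $t_*=\lambda^{-(1-\epsilon)L}$ if $L\le\lambda^{-p}$, and $t_*=\exp(\lambda^{-p})$ otherwise. There is $L_0$ such that, as $\lambda\to0$ and uniformly in $L_0\le L\le\infty$,*

$$\mathbb E\,C(t)\ge1-2a\lambda-O(\lambda^{8/7})\qquad(0\le t\le t_*), \tag{8}$$

$$\frac1T\sum_{t=t_0}^{t_0+T-1}\mathbb E\,C(t)=1-a\lambda+O(\lambda^{8/7})\qquad(t_0\ge0,\ T\ge\lambda^{-2},\ t_0+T\le t_*). \tag{9}$$

### C. Comparison with the first-order formulas

For a sample with one resonant spin, our expressions agree at leading order with those of Ref. [16]. They differ when several resonances coexist, which is typical once $\lambda L$ is of order one. The state in Ref. [16] adds the resonant amplitudes, whereas the true eigenstate is approximately a product over resonant spins. With $m$ separated exact resonances, the additive formula gives ${\rm IPR}=1/[2(m+1)]$, while the correct value is $2^{-m-1}$.

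The moments (5) determine a limit law. As $\lambda\to0$ with $\lambda L\to x$,

$$2\,{\rm IPR}\ \Rightarrow\ \prod_i\Big(1-\frac1{2(1+u_i^2)}\Big),$$

where the $u_i$ form a Poisson process on $\mathbb R$ of intensity $ax/\pi$. For $\lambda^{-1}\ll L\ll\lambda^{-4/3}$ the mean IPR tends to zero, yet Eqs. (2), (3), (6) and (7) still hold. The scale $L\sim1/\lambda$ therefore marks the end of Fock-space localization, while time-crystalline order continues past it.

The three local deficits stand in the ratio $1:2:(\pi-2)$ for all $J_0$ and $W$. This prediction can be tested without calibrating the disorder.

## III. More generic scenarios

### A. Other perturbations

Theorem 1 assumes no symmetry and does not use randomness of the $h_j$. It covers all bounded single-spin perturbations. It also covers the example $V=\sum_j(X_j+X_jX_{j+1})$ of Ref. [16], for which the splitting is at most $\lambda^{(1-\epsilon)L/2}$. The formal exponent $L/n_{\rm op}$ thus survives resonances, with a loss $\epsilon$ that can be taken arbitrarily small.

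### B. Longer chains

For $L>\lambda^{-p}$, a stretch of $\lambda^{-p}$ spins around a site already supports an almost exact period-doubled operator. The rest of the chain can affect this operator only through its exponentially small tails. This gives the second case of Theorem 3. Since $p$ is arbitrary, the lifetime in the infinite chain exceeds $\exp(\lambda^{-p})$ for every fixed $p$ as $\lambda\to0$.

## IV. Conclusion and outlook

We have proved eigenstate order and exponentially accurate $\pi$ pairing in the disordered kicked Ising ring at all polynomial sizes, and we have computed its main observables in closed form.

Two limitations remain. The results are asymptotic: the threshold $\lambda_0$ depends on $p$ and is not estimated at experimental scales. Also, we do not prove an infinite lifetime at fixed $\lambda$ and $L=\infty$. The obstacle in our method is the level spacing of blocks with unboundedly many independent resonances. This is the problem that limited level attraction assumes away in the static theory [7–9].

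## Appendix A: Analytical framework

### 1. Conventions and zeroth-order structure

Throughout, $\lambda$ is small and $L_0\le L\le\lambda^{-p}$. The $h_j$ are fixed until Sec. A.6. Set

$$\kappa=\epsilon/10,\quad\theta=\lambda^\kappa,\quad\mu=\lambda/\theta^2,\quad r=\lceil(p+q+1)/\kappa\rceil,\quad\ell=Nn_{\rm op}+1.$$

The large integer $N$ is chosen in Sec. A.4. Constants $C,c>0$ may depend on $N$ and the fixed parameters, but not on $\lambda$, $L$ or $h$. We write $|x|_{\mathbb T}=\operatorname{dist}(x,2\pi\mathbb Z)$ and $\partial_x=\partial/\partial J_x$.

**Local operators.** Let $I$ be an arc of the ring, or $I=\Lambda$. Let $I^+$ be $I$ together with its neighboring sites. Let $\mathcal A_I$ be the algebra of operators on $I^+$ that commute with $Z$ at the added sites. It is spanned by the *matrix units* $|\sigma\rangle\langle\sigma'|$, where $\sigma,\sigma'$ are configurations on $I^+$ that agree outside $I$.

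Two arcs *touch* if they overlap or are adjacent. In that case $\mathcal A_I\mathcal A_{I'}\subset\mathcal A_{I\cup I'}$, and otherwise the two algebras commute. Conjugation by $U_0$ preserves each $\mathcal A_I$. We have

$$U^2=e^{iD}e^{i\lambda V'}e^{i\lambda V},\qquad D=-2\sum_jJ_jZ_jZ_{j+1},\qquad V'=U_0^{-1}VU_0.$$

**Frequencies.** Let $\tau_j=s_js_{j+1}$ be the variable of bond $j$. Then

$$D(s)-D(s')=\nu_{\mathbf k}:=4\,\mathbf k\cdot J,\qquad\mathbf k=(\tau'-\tau)/2\in\{0,\pm1\}^L.$$

For $m$ linearly independent vectors with supports of bounded size, a linear change of variables gives

$$\mathbb P\big(|\nu_{\mathbf k_i}|_{\mathbb T}\le x\text{ for all }i\le m\big)\le Cx^m. \tag{A1}$$

All cubes below are dyadic subcubes of $[J_0-W/2,J_0+W/2]^L$. A cube *of size $\delta$* has side in $(\delta/2,\delta]$. Start with cubes of size $\theta^2$. On each of them, call $\mathbf k\ne0$ *resonant* if it is supported within $\ell$ consecutive bonds and $|\nu_{\mathbf k}|_{\mathbb T}\le\theta$ at the center. A bond is *resonant* if it lies in the support of a resonant vector.

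Put $\ell_*=\lceil40(r+2)^2\ell/\kappa\rceil$. Discard a cube if some arc of $\ell_*$ sites supports $r+1$ independent resonant vectors. By (A1), the discarded probability is at most $CL\theta^{r+1}\le\lambda^q/10$.

**Blocks.** The *hull* of a resonant vector is the shortest arc containing both ends of each of its bonds. Link hulls at distance at most $5\ell$. The shortest arc containing a linked cluster is a *core*. Adding $\ell+1$ sites on each side of a core gives a *block*. Distinct blocks do not touch.

Any $10\ell$ consecutive sites of a core contain a complete hull, and vectors with disjoint hulls are independent. Hence a block has at most $20(r+1)\ell$ sites, and an arc of $\ell_*$ sites meets at most $r+2$ blocks. Blocks therefore occupy at most a fraction $\kappa$ of any arc of length at least $\ell_*$, and of the ring.

### 2. Resonant normal form

**Lemma 1.** *Suppose $\kappa N>p$. On the complex polydisc of radius $\theta/(16\ell)$ around the center of a cube,*

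$$e^{-iA}U^2e^{iA}=e^{iD}e^{iG}e^{iR}. \tag{A2}$$

*The operators $A,G,R$ are sums of terms in the $\mathcal A_I$ that are holomorphic in $J$ and Hermitian for real $J$. Moreover:*

*(i) $A=\sum_{m=1}^N\lambda^mA_m$ and $G=\sum_{m=1}^N\lambda^mG_m$. Their terms of order $m$ have $|I|\le mn_{\rm op}$, depend only on the couplings in $I^+$, and satisfy*

$$\lambda^m\|A_{m,I}\|\le C\theta\mu^m,\qquad\lambda^m\|G_{m,I}\|\le C\theta^2\mu^m.$$

*(ii) $G$ contains only diagonal and resonant matrix units, and $G_1$ is the part of $V+V'$ consisting of such units.*

*(iii) $\|R_I\|\le\lambda^{\kappa N-p+(1-3\kappa)|I|/n_{\rm op}}$.*

*Proof.* Keep $\theta$ fixed and replace the coupling $\lambda$ by a variable $t$. With $\tilde A=e^{-iD}Ae^{iD}$, put

$$F(t)=e^{-iG}e^{-i\tilde A}e^{itV'}e^{itV}e^{iA},\qquad-iF^{-1}\partial_tF=\sum_{m\ge1}t^{m-1}K_m.$$

Each $K_m$ is a sum of nested commutators of total order $m$. Its terms therefore have $|I|\le mn_{\rm op}$.

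For $m\le N$ we have $K_m=m(Y_m+A_m-\tilde A_m-G_m)$. Here $Y_1=V+V'$. For $m\ge2$, $Y_m$ consists of commutators with at least two entries of lower order. By induction, $\lambda^m\|Y_{m,I}\|\le C\theta^2\mu^m$.

Let $G_m$ be the diagonal and resonant part of $Y_m$. On the remaining matrix units, define $A_m$ by dividing $Y_m$ by $e^{-i\nu_{\mathbf k}}-1$. This divisor has modulus at least $c\theta$ on the polydisc. Then $K_m=0$ for $m\le N$, and (i) and (ii) hold.

For $m>N$, a $j$-fold commutator has at most $C^jj!$ nonzero terms anchored at a given site. The associated Taylor coefficients of the five exponentials sum to at most $5^j/j!$. Hence

$$\sum_I\lambda^m\|K_{m,I}\|\le L(C\mu)^m.$$

Now use the norm $\sum_I\lambda^{-(1-3\kappa)|I|/n_{\rm op}}\|O_I\|$. In it, a commutator is bounded by twice the product of the norms. The generator of $F$ on $[0,\lambda]$ has integrated norm at most $CL(C\lambda^\kappa)^{N+1}$, which is small. Its Magnus series [21] therefore converges and gives $F(\lambda)=e^{iR}$, with $R$ satisfying (iii). ∎

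### 3. Resonant blocks

Off-diagonal units of $G$ flip only core spins. For a block $B$, let $G_B$ be the sum of the terms of $G$ whose $I^+$ meets the core of $B$. These terms act inside $B$. Let $T_0$ be the sum of all other terms of $G$. It is diagonal, involves no core spin, and does not depend on the coupling of any resonant bond.

Let $D_B$ be the part of $D$ on bonds inside $B$, and let $D_{\rm out}=D-\sum_BD_B$. Then

$$e^{iD}e^{iG}=e^{i(D_{\rm out}+T_0)}\prod_Bu_B,\qquad u_B=e^{iD_B}e^{iG_B}.$$

Two configurations of $B$ belong to the same *sector* if they agree outside the core and their bond variables differ by a vector in the span of the resonant vectors of $B$. The operator $u_B$ preserves each sector.

This span has dimension at most $r$. It therefore projects injectively onto some set of at most $r$ coordinates, and a sector has at most $2^r$ elements. Call two sectors, possibly equal, *comparable* if they agree on the leftmost spin of $B$ and on all nonresonant bonds.

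**Lemma 2.** *There is $\Gamma>0$, independent of $N$, with the following property. Put $\gamma=\lambda^\Gamma$. Outside an event of probability $\lambda^q/10$, for every block and all comparable sectors $S,S'$, any two of the eigenvalues $e^{iE},e^{iE'}$ of $u_B$ on $S\cup S'$ satisfy*

$$|e^{iE}-e^{iE'}|\ge\gamma,\qquad\max_{x\ \rm resonant}|\partial_x(E-E')|\ge\gamma.$$

*Proof.* Move along a line $J+t\mathbf d$, where $\mathbf d$ equals $2^{-i}$ on the $i$th resonant bond of $B$ and vanishes elsewhere. The bare phases $D_B(\sigma)$, $\sigma\in S\cup S'$, are linear in $t$. Their slopes differ pairwise by at least $c$. There are at most $d=2^{r+1}$ of them.

Let $\mathcal P(z,t)$ be the characteristic polynomial of $u_B$ on $S\cup S'$, with roots $z_m=e^{iE_m}$. Define

$$p_m=\partial_t\mathcal P(z_m,t),\qquad q_m=z_m\partial_z\mathcal P(z_m,t),\qquad f(t)=\prod_mq_m\prod_{m\ne n}(p_mq_n-p_nq_m).$$

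At a simple root, $\partial_tE_m=ip_m/q_m$. Since $f$ is symmetric in the roots, it is holomorphic for $|t|\le c\theta$. Each of its factors is bounded by $C$. A lower bound on $|f|$ therefore gives the same lower bound, up to a constant, on every gap and every slope difference. Rescale $f$ by a constant so that $|f|\le1$.

Every real interval of length $\lambda^{1/2}$ contains a point $t_0$ where the bare eigenvalues are separated by $c\lambda^{1/2}$. We have $\|G_B\|\le C\lambda$. By Gershgorin's theorem, on a disc of radius $c\lambda^{1/2}$ around $t_0$ the true eigenvalues are simple and within $C\lambda$ of the bare ones. By Cauchy's estimate, their slopes at $t_0$ are within $C\lambda^{1/2}$ of the bare slopes. Thus

$$|f(t_0)|\ge\lambda^M,\qquad M=2d^3.$$

Apply Jensen's formula with radii $\lambda^{1/4}$ and $c\theta$ around $t_0$. Since $\kappa\le1/10$, the smaller disc contains at most $10M$ zeros $t_i$. Divide $f$ by the Blaschke factors of that disc and apply Harnack's inequality to the zero-free quotient. This gives

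$$|f(t)|\ge\lambda^{2M}\prod_i|t-t_i|\qquad(|t-t_0|\le\lambda^{1/2}).$$

Put $q'=p+q+2$. On each interval, $|f|\ge\lambda^{2M+10Mq'}$ outside a set of length $20M\lambda^{q'}$. By Fubini's theorem, the exceptional fraction of a cube is at most $C\lambda^{q'-1}$. A union bound over the at most $CL$ choices of $B,S,S'$ proves the lemma, with $\Gamma=2M+10Mq'+1$. ∎

Set

$$v_0=\lambda^{100(p+q+\Gamma+2)},\qquad\text{so that}\qquad CL,\ C/\gamma,\ C\lambda^{-q}\le v_0^{-1/100}. \tag{A3}$$

Subdivide into cubes $Q$ of size $v_0^2$, and keep those containing a point where Lemma 2 holds. Let $\Omega(Q)$ be the polydisc of radius $v_0^2$ around the center of $Q$.

Within distance $c\gamma$ of the good point, analytic perturbation theory for simple eigenvalues [22] gives a holomorphic, sector-preserving $\mathcal W_B$ with $\mathcal W_B^{-1}u_B\mathcal W_B=e^{iE_B}$ diagonal. It is unitary for real $J$, and $\|\mathcal W_B^{\pm1}\|\le C$. On $\Omega(Q)$, the first derivatives of $E_B$ are at most $C$ and the second derivatives are at most $C/\gamma$.

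Put $\mathcal W_1=e^{iA}$, $\mathcal W_2=\prod_B\mathcal W_B$ and $D_*=D_{\rm out}+\sum_BE_B$. Equation (A2) becomes

$$(\mathcal W_1\mathcal W_2)^{-1}U^2\,\mathcal W_1\mathcal W_2=e^{i(D_*+T_0)}e^{i\mathcal V_0},\qquad\mathcal V_0=\mathcal W_2^{-1}R\,\mathcal W_2. \tag{A4}$$

**Lemma 3.** *Let $s\ne s'$ agree at some site outside the cores. Then there is a bond $x$ such that, throughout $Q$,*

$$|\partial_x[D_*(s)-D_*(s')]|\ge\begin{cases}3,&x\text{ nonresonant},\\ \gamma/2,&x\text{ resonant}.\end{cases}$$

*Proof.* For a nonresonant bond, $\tau_x$ is constant in each sector. The Hellmann–Feynman formula gives $\partial_xD_*=-2\tau_x+O(\lambda/\theta)$. This settles the case where $\tau$ and $\tau'$ differ on a nonresonant bond.

Otherwise, start at the given site and move right to the first bond where they differ. It lies in the core of some block $B$. The restrictions of $s,s'$ to $B$ are distinct and lie in comparable sectors. Lemma 2 applies, and the bound on second derivatives extends it to all of $Q$. ∎

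### 4. Removal of the remainder

**The norm.** Partition the ring into *units*, each of which is a block or a single site outside the blocks. From now on, a label $I$ is an arc of units or $\Lambda$. A *labelled operator* is a family $O_I\in\mathcal A_I$ representing $\sum_IO_I$. Its term with label $\Lambda$ is called *global*.

Let $|I|_0$ count the sites of $I$ outside blocks. Define

$$\alpha=\frac1{100},\qquad w(I)=\lambda^{-\alpha(1-4\kappa)|I|_0/n_{\rm op}},\qquad\|O\|_\Omega=\sum_Iw(I)\sum_e\sup_{J\in\Omega}|O_I(e)|^\alpha.$$

Here $O_I(e)$ is the coefficient of the matrix unit $e$.

A product of matrix units on touching labels is zero or a single matrix unit on their union. Also $w(I\cup I')\le w(I)w(I')$ and $(x+y)^\alpha\le x^\alpha+y^\alpha$. Hence

$$\|[O,O']\|_\Omega\le2\|O\|_\Omega\|O'\|_\Omega,\qquad\sum_{I:\,w(I)\ge w}\|O_I\|\le(\|O\|_\Omega/w)^{100}. \tag{A5}$$

Enlarge the labels of $T_0$ and $\mathcal V_0$ to arcs of units. This leaves $|I|_0$ unchanged. For a term originally labelled by $I$, the number of matrix units and the cost of conjugating by $\mathcal W_2$ are at most $C^{|I|}$. Lemma 1 gives

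$$\|T_0\|_\Omega\le CL,\qquad\|\mathcal V_0\|_\Omega\le\lambda^{\alpha(\kappa N-p)}\sum_I\big(C\lambda^{\alpha\kappa/n_{\rm op}}\big)^{|I|}\le\lambda^{\alpha(\kappa N-p)-p}.$$

We now fix $N$ so that the last expression is at most $v_0$. This is possible because $\Gamma$ does not depend on $N$.

**Induction hypothesis.** Let $v_{n+1}=v_n^{3/2}$. At level $n$ we have a family of cubes $Q$ of size $v_n^2$, with polydiscs $\Omega(Q)$ of radius $v_n^2$. On each we have an operator $e^{i\mathcal D_n}e^{i\mathcal V_n}$, where $\mathcal D_n=D_*+T_n$. The labelled operators are holomorphic and are termwise Hermitian for real $J$. The operator $T_n$ is diagonal and has no global term. We assume

$$\|\mathcal V_n\|_{\Omega(Q)}\le v_n,\qquad\|T_n-T_0\|_{\Omega(Q)}\le\sum_{m<n}v_m,\qquad\sum_I|\partial_x(T_n-T_0)_I(s)|\le\sum_{m<n}v_m^{97}. \tag{A6}$$

The last bound is required for every $x$ and $s$ on $\Omega(Q)$.

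Write $v=v_n$, $w_\Lambda=w(\Lambda)$ and $\eta=v^{2.9}$. First delete the global term of $\mathcal V_n$. By (A5), for real $J$ this changes the unitary by at most $(v/w_\Lambda)^{100}$.

Fix a subcube $Q'\subset Q$ of size $v^3$ with center $J^c$, and let $\Omega'=\Omega(Q')$.

**Functions of a frequency.** Let $e=|\sigma\rangle\langle\sigma'|$ have label $I\ne\Lambda$. Its frequency

$$\Delta=\mathcal D_n(\sigma,\zeta)-\mathcal D_n(\sigma',\zeta)$$

depends on the configuration $\zeta$ outside $I^+$. This dependence comes only from the terms $T_{I'}$ of $T_n$ whose labels touch $I$.

Assign to each such term its overhangs $(l,m)$, the numbers of units by which $I'$ extends $I$ on the left and on the right. If $I\cup I'=\Lambda$, assign the whole complement of $I$ to the left. Let $I_{lm}$ be $I$ extended by $l$ units on the left and $m$ on the right. It equals $\Lambda$ if the two extensions cover the ring.

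Let $\Delta_{lm}$ consist of the contribution of $D_*$ and of the terms with overhangs at most $l$ and $m$. It depends only on the spins in $I_{lm}^+$. For a function $F$ of two variables, put $F_{lm}=F(\Delta_{lm}(J^c),\Delta_{lm}(J))$, with $F_{lm}=0$ when an index is negative. Telescoping gives

$$F(\Delta(J^c),\Delta(J))\,e=\sum_{l,m\ge0}\big(F_{lm}-F_{l-1,m}-F_{l,m-1}+F_{l-1,m-1}\big)e. \tag{A7}$$

Give the $(l,m)$ term the label $I_{lm}$. Applying (A7) to each matrix unit of $O$ defines a labelled operator $F[O]$.

By (A6) and Lemma 1, the $\Delta_{lm}$, and all interpolations obtained by multiplying individual terms of $T_n$ by numbers in $[0,1]$, vary by at most $CLv^3\le\eta/2$ over $\Omega'$. So $F$ is needed only on the convex set

$$\{(x,y)\in\mathbb R\times\mathbb C:\ |y-x|\le\eta/2\}.$$

Suppose $F$ and its first two derivatives are bounded there by $\Phi$.

Let $u_{lm}$ be the sum of the absolute contributions of terms with overhangs exactly $(l,m)$, with each coefficient replaced by its supremum over $\Omega(Q)$. Define $u_l^{\rm L}$ similarly, summing over all terms with left overhang $l$ and maximizing each over all spins except those added to $I^+$ on the left. Define $u_m^{\rm R}$ symmetrically. Taylor's formula bounds the bracket in (A7) by $C\Phi M_{lm}$, where

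$$M_{00}=1,\qquad M_{l0}=u_{l0},\qquad M_{0m}=u_{0m},\qquad M_{lm}=u_l^{\rm L}u_m^{\rm R}+u_{lm}\quad(l,m\ge1).$$

A term with left overhang $l$ contains all $l$ added units in its label. Its own norm therefore includes both their weight and the sum over their configurations. The same is true on the right. Consequently,

$$\sum_{l,m}w(I_{lm})\sum_\zeta M_{lm}^\alpha\le C\,w(I)\big(1+\|T_n\|_{\Omega(Q)}\big)^2\le w(I)\,v^{-0.02}, \tag{A8}$$

where $\zeta$ runs over configurations of $I_{lm}^+\setminus I^+$. Thus

$$\|F[O]\|_{\Omega'}\le(C\Phi)^\alpha v^{-0.02}\|O\|_{\Omega(Q)}.$$

**One step.** Let $g$ be a smooth, even, $2\pi$-periodic cutoff at scale $\eta$. It equals one for $|x|_{\mathbb T}\le\eta$ and zero for $|x|_{\mathbb T}\ge2\eta$. Split $\mathcal V_n=\mathcal V^{\rm d}+\mathcal V^{\rm od}$ into diagonal and off-diagonal units. Put

$$F_1=-\frac{1-g(x)}{1-e^{-iy}},\qquad F_2=e^{-iy}F_1,\qquad\mathcal S_n=F_1[\mathcal V^{\rm od}],\qquad\tilde{\mathcal S}_n=F_2[\mathcal V^{\rm od}].$$

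Then, as operators,

$$\tilde{\mathcal S}_n=e^{-i\mathcal D_n}\mathcal S_ne^{i\mathcal D_n},\qquad\mathcal V^{\rm od}+\mathcal S_n-\tilde{\mathcal S}_n=g[\mathcal V^{\rm od}].$$

The three multipliers are holomorphic in $y$. For real arguments they satisfy $F(-x,-y)=\overline{F(x,y)}$, so termwise Hermiticity is preserved. Since $\Phi\le C\eta^{-3}$, both generators have norm at most $v^{0.89}$.

The Baker–Campbell–Hausdorff series now gives

$$e^{-i\mathcal S_n}e^{i\mathcal D_n}e^{i\mathcal V_n}e^{i\mathcal S_n}=e^{i(\mathcal D_n+\mathcal V^{\rm d})}e^{i\mathcal V_{n+1}},\qquad\mathcal V_{n+1}=g[\mathcal V^{\rm od}]+\text{nested commutators}.$$

There are at most $C^j$ commutators of degree $j$, each with coefficient at most $C^j$. By (A5), their total norm is at most $Cv^{1.78}\le v^{3/2}/2$.

Put $T_{n+1}=T_n+\mathcal V^{\rm d}$. By (A5) and Cauchy's estimate, the new terms add at most $Cv^{100}/v^2\le v^{97}$ to the derivative sum in (A6). It remains to bound $g[\mathcal V^{\rm od}]$.

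**The postponed part.** For $F=g$, the bracket in (A7) vanishes unless one of its four frequencies satisfies $|\Delta_{l'm'}(J^c)|_{\mathbb T}\le2\eta$. In that case $|\Delta_{l'm'}|_{\mathbb T}\le3\eta$ throughout $Q'$.

The two configurations of $e$ agree at the sites bordering $I$, and these sites are outside the cores. Lemma 3 therefore applies. The terms of $T_0$ contribute $O(\lambda/\theta)$ to a derivative along a nonresonant bond, and nothing along a resonant one. The remaining terms of $T_n$ are controlled by (A6). Hence each $\Delta_{l'm'}$ is monotone in one coordinate throughout $Q$, with slope at least $\gamma/4$.

The fraction of subcubes $Q'$ on which a given bracket survives is thus at most $C\eta/(\gamma v^2)$. The majorants $M_{lm}$ and the suprema of $\mathcal V^{\rm od}$ are taken over $\Omega(Q)$, so they do not depend on $Q'$. Averaging over $Q'$ and using (A3) and (A8),

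$$\operatorname*{avg}_{Q'}\big\|g[\mathcal V^{\rm od}]\big\|_{\Omega'}\le v\cdot v^{-0.02}\cdot\eta^{-2\alpha}\cdot\frac{C\eta}{\gamma v^2}\le v^{1.8}.$$

By Markov's inequality, this norm is at most $v^{3/2}/2$ except on a fraction $v^{1/4}$ of the subcubes. Discarding these proves (A6) at level $n+1$. The total probability discarded at all levels is at most $\sum_nv_n^{1/4}\le\lambda^q/10$.

### 5. Quasienergies and cat states: proof of Theorem 1

Stop at the first $n$ with $v_n\le1/w_\Lambda$. For large $L_0$ we have $n\ge1$, so $v_n\ge w_\Lambda^{-3/2}$. Put

$$\mathcal D=\mathcal D_n,\qquad\mathcal W_3=e^{i\mathcal S_0}\cdots e^{i\mathcal S_{n-1}},\qquad\mathcal W=\mathcal W_1\mathcal W_2\mathcal W_3.$$

Add the errors from the deleted global terms and from the final $\mathcal V_n$. Since $|\Lambda|_0\ge(1-\kappa)L$,

$$\|\mathcal W^\dagger U^2\mathcal W-e^{i\mathcal D}\|\le\varrho:=2w_\Lambda^{-100}\le2\lambda^{(1-5\kappa)L/n_{\rm op}}. \tag{A9}$$

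Equation (A5) also gives

$$\|\mathcal W_3-1\|\le\lambda^3,\qquad\|\mathcal D-D_*-T_0\|\le\lambda^3. \tag{A10}$$

For a single-site operator $O$ with $\|O\|\le1$, Lemma 1 gives

$$\|\mathcal W_1^\dagger O\mathcal W_1-O\|\le C\lambda/\theta. \tag{A11}$$

Fix a site $x_0$ outside the blocks. Lemma 3 applies to any two distinct configurations with $s_{x_0}=s'_{x_0}=1$. The final cubes have side at least $w_\Lambda^{-3}/2$. So, outside a further fraction $C4^Lw_\Lambda^{-7}/\gamma\le\lambda^q/10$, all these pairs satisfy

$$|\mathcal D(s)-\mathcal D(s')|_{\mathbb T}\ge w_\Lambda^{-10}. \tag{A12}$$

The total exceptional probability is less than $\lambda^q$.

For $s_{x_0}=1$, put $\omega_s=\mathcal D(s)/2$, $\phi_s=\mathcal W|s\rangle$ and $\phi_s'=e^{-i\omega_s}U\phi_s$. If $j$ is outside the cores, $Z_j$ commutes with $\mathcal W_2$. Use (A10), (A11) and $U^\dagger Z_jU=-Z_j+O(\lambda)$ to obtain

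$$\|(Z_j-s_j)\phi_s\|+\|(Z_j+s_j)\phi_s'\|\le C\lambda/\theta. \tag{A13}$$

In particular, $|\langle\phi_s|\phi_s'\rangle|\le C\lambda/\theta$. Furthermore,

$$(U\mp e^{i\omega_s})(\phi_s\pm\phi_s')=\pm e^{-i\omega_s}(U^2-e^{2i\omega_s})\phi_s,$$

and the right side has norm at most $\varrho$. Thus each of the $2^L$ numbers $\pm e^{i\omega_s}$ is within $\varrho$ of an eigenvalue of $U$.

By (A12), these numbers are separated by at least $w_\Lambda^{-10}/4\gg\varrho$. They therefore account for the entire spectrum, and the spectrum is simple. The deviation from $\pi$ pairing is at most $4\varrho$, which proves (2).

The same separation shows that the eigenvectors are, up to phases,

$$\psi_{s,\pm}=(\phi_s\pm\phi_s')/\sqrt2+O(\lambda/\theta). \tag{A14}$$

For $j,k$ outside the blocks, (A13) and (A14) give

$$1-s_js_k\langle Z_jZ_k\rangle=\tfrac12\|(1-s_js_kZ_jZ_k)\psi_{s,\pm}\|^2\le C\lambda^{2-2\kappa}.$$

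Finally, in any eigenstate $\langle Z_j\rangle=\langle U^\dagger Z_jU\rangle=-\langle Z_j\rangle+O(\lambda)$. This proves (3). ∎

### 6. Physical observables: proof of Theorem 2

Now $V=\sum_jX_j$ and the $h_j$ are random. Take $q=2$, so that the exceptional event contributes $O(\lambda^2)$ to bounded observables.

**Reference spins.** For a configuration $s$, write

$$J_{j-1}s_{j-1}+J_js_{j+1}=n_j\pi/2+\beta_j,\qquad|\beta_j|\le\pi/4,\qquad\varphi_j=n_j\pi/2-h_j.$$

Call $j$ *active* if $4|\beta_j|\le\lambda^{2/3}$. Active sites lie in cores. With the neighbors of $j$ fixed,

$$X_j+U_0^{-1}X_jU_0=\big(1+e^{2i(\varphi_j+\beta_j)Z_j}\big)X_j.$$

This motivates the two-level Hamiltonian

$$H_j=-2\beta_jZ+2\lambda\cos\varphi_j\,\hat X_j,\qquad\hat X_j=e^{i\varphi_jZ}X.$$

For active $j$, let $\xi_j$ be the eigenvector of $H_j$ closer to $|s_j\rangle$, and put

$$y_j=\frac{\lambda|\cos\varphi_j|}{\sqrt{\beta_j^2+\lambda^2\cos^2\varphi_j}}.$$

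For inactive $j$, put $\xi_j=|s_j\rangle$ and $y_j=0$. In both cases define $\xi_j'=\hat X_j\xi_j$. Then

$$\langle Z\rangle_{\xi_j}^2=1-y_j^2,\qquad\langle Z\rangle_{\xi_j'}=-\langle Z\rangle_{\xi_j},\qquad|\langle\xi_j|\xi_j'\rangle|=y_j. \tag{A15}$$

**Lemma 4.** *After relabelling within sectors, there are $\varepsilon_j\ge\lambda/\theta$, independent of $s$, such that $\mathbb E\varepsilon_j^2\le C\lambda^{4/3}$ and*

$$\|(1-|\xi_j\rangle\langle\xi_j|)\phi_s\|+\|(1-|\xi_j'\rangle\langle\xi_j'|)\phi_s'\|\le C\varepsilon_j. \tag{A16}$$

*The first term obeys the same bound with $\mathcal W_2|s\rangle$ in place of $\phi_s$. Also, except with probability $C\lambda^{4/3}$, the block containing $j$, if any, has all gaps within sectors at least $\lambda^{4/3}$.*

*Proof.* For a set of bonds, let $\nu_1\le\nu_2$ be the two smallest values of $|\nu_{\mathbf k}|_{\mathbb T}$. Here $\mathbf k$ ranges, up to sign, over the nonzero vectors with entries $0,\pm1$ supported on that set. Define

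$$\varepsilon=\begin{cases}\lambda/\nu_1,&\nu_1>\lambda^{2/3},\\ \lambda^{1/3}+\min(1,\lambda^{4/3}/\nu_1),&\nu_1\le\lambda^{2/3}<\nu_2,\\ 2,&\nu_2\le\lambda^{2/3}.\end{cases}$$

This quantity does not decrease when the set is enlarged. For a fixed set of bounded size, (A1) gives $\mathbb E\varepsilon^2\le C\lambda^{4/3}$. Let $\varepsilon_j$ be $\lambda/\theta$ plus this quantity for the bonds within distance $\ell_*$ of $j$.

Consider the eigenvectors of $u_B$ in one sector, with $\varepsilon$ defined by the bonds of $B$. In the first case, no site is active, and each eigenvector is within $C\lambda/\nu_1$ of a basis vector. In the third case there is nothing to prove.

In the second case, the bare levels form singletons and pairs, separated from one another by $c\lambda^{2/3}$. Each eigenvalue is within $C\lambda$ of one such group. The component of its eigenvector outside that group is $O(\lambda^{1/3})$.

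Project the eigenvalue equation onto a pair. This makes an error $O(\lambda^{4/3})$. Up to a phase, the projected matrix is $1+iH+O(\lambda^{4/3})$, where $H$ is Hermitian with splitting at least $\nu_1$. By Lemma 1(ii), $H=H_j$ if the pair differs by the single spin $j$, and $H$ is diagonal otherwise. The projected eigenvector is therefore within $C\lambda^{4/3}/\nu_1$ of an eigenvector of $H$.

Thus each eigenvector is within $C\varepsilon$ of one of the orthonormal vectors $\bigotimes_{j\in B}\xi_j$. For small $\varepsilon$ this assignment is bijective, and we use it as the labelling. Otherwise any labelling suffices. The same argument gives gaps of at least $\lambda^{4/3}$ when $\nu_2>\lambda^{2/3}$ and $\nu_1\ge C\lambda^{4/3}$. By (A1), these conditions fail with probability $O(\lambda^{4/3})$.

Equations (A10) and (A11) transfer the bound from $\mathcal W_2|s\rangle$ to $\phi_s$.

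For $\phi_s'$, note that $U$ reverses an inactive spin up to $O(\lambda)$. If $j$ is active, either $\varepsilon_j\ge2$ or its neighbors are inactive and have definite spins up to $C\varepsilon_j$. In the latter case $U_0$ acts on spin $j$ as $e^{i(\varphi_j+\beta_j)Z}X=\hat X_j+O(\lambda^{2/3})$, and $\lambda^{2/3}\le\varepsilon_j$. ∎

**Averages.** The $y_j$ are invariant under $s\to-s$. Averaging them over eigenstates is therefore the same as taking $s$ uniformly random.

The variable $J_{j-1}s_{j-1}+J_js_{j+1}$ then has the Lipschitz density

$$\rho(x)=\tfrac12K(x)+\tfrac14K(x-2J_0)+\tfrac14K(x+2J_0),$$

and $a=2\sum_n\rho(n\pi/2)$. Also $\mathbb E|\cos\varphi_j|=2/\pi$. For $|F(y)|\le Cy^2$, substitute $\beta_j=\lambda|\cos\varphi_j|u$ to get

$$\mathbb EF(y_j)=\frac{a\lambda}\pi\int_{\mathbb R}F\big((1+u^2)^{-1/2}\big)du+O(\lambda^{4/3}). \tag{A17}$$

In particular, $\mathbb Ey_j^2=a\lambda+O(\lambda^{4/3})$. By (A1), two distinct sites are both active with probability $O(\lambda^{4/3})$. The Cauchy–Schwarz inequality gives, for all $j,k$,

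$$\mathbb E[\varepsilon_j(\varepsilon_j+y_k)]\le C\lambda^{7/6}. \tag{A18}$$

**IPR.** The projectors in (A16) commute for different $j$. So, up to phases, $\phi_s$ and $\phi_s'$ are within $C(\sum_j\varepsilon_j^2)^{1/2}$ of $\bigotimes_j\xi_j$ and $\bigotimes_j\xi_j'$. These two product states have disjoint Fock supports, since they differ at $x_0$. The IPR is Lipschitz on unit vectors, so

$$2\,{\rm IPR}=\prod_j(1-y_j^2/2)+O\Big(\big(\textstyle\sum_j\varepsilon_j^2\big)^{1/2}\Big).$$

The mean error is $O(L^{1/2}\lambda^{2/3})$.

Mark each site, conditionally independently, with probability $1-(1-y_j^2/2)^n$. The $n$th moment of the product is the probability that no site is marked. The mark at $j$ is independent of all marks at distance greater than two.

We use the Chen–Stein bound [23]. It says that the probability of no mark differs from $e^{-\mathbb E(\text{number of marks})}$ by at most $b_1+b_2$. Here $b_1$ sums the products of marking probabilities over pairs at distance at most two, including coincident sites. The term $b_2$ sums the joint marking probabilities over the distinct such pairs. We have $b_1=O(L\lambda^2)$ and $b_2=O(L\lambda^{4/3})$. Together with (A17), this proves (5).

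**Two-site observables.** Choose a site $x\ne j,k$ outside the blocks, and put $\varepsilon=\varepsilon_j+\varepsilon_k$. By (A13), (A14) and (A16), the eigenvector is within $C\varepsilon$ of a reference state

$$\big(\xi_j\otimes\xi_k\otimes|s_x\rangle\otimes\Xi+\xi_j'\otimes\xi_k'\otimes|{-s_x}\rangle\otimes\Xi'\big)/\sqrt2,$$

where $\Xi,\Xi'$ are unit vectors on the other sites.

In the reference state, (A15) gives

$$1-\langle Z_jZ_k\rangle^2=y_j^2+y_k^2-y_j^2y_k^2.$$

The left side is the variance of $Z_jZ_k$, and a standard deviation is Lipschitz in the state. The true value therefore differs by $O(\varepsilon(\varepsilon+y_j+y_k))$. Equations (A17) and (A18) prove (6).

The reduced states of the reference state on $j$, on $k$ and on $\{j,k\}$ have rank at most two. Their eigenvalues are $(1\pm y)/2$, with $y=y_j$, $y_k$ and $y_jy_k$ respectively. The corresponding entropy is $\ln2-f(y)$, where

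$$f(y)=\sum_{m\ge1}\frac{y^{2m}}{2m(2m-1)}.$$

Passing to the true eigenvector moves each Schmidt coefficient by at most $C\varepsilon$. We claim that each entropy then changes by $O(\varepsilon(\varepsilon+y)\ln(1/\lambda))$.

If $y\le1/2$ and $\varepsilon$ is small, the additional eigenvalues are $O(\varepsilon^2)$, and $|f'(y)|\le Cy$ controls the two large ones. Otherwise, the usual $\varepsilon\ln(1/\varepsilon)$ continuity bound for the entropy suffices. In both cases we use $\varepsilon\ge\lambda$. Thus

$$\mathbb EI_{jk}=\ln2-2\,\mathbb Ef(y_j)+O\big(\lambda^{7/6}\ln(1/\lambda)\big).$$

Termwise integration gives

$$\frac1\pi\int_{\mathbb R}f\big((1+u^2)^{-1/2}\big)du=\sum_{m\ge0}\frac{\binom{2m}m4^{-m}}{(2m+1)(2m+2)}=\int_0^1\frac{1-x}{\sqrt{1-x^2}}\,dx=\frac\pi2-1.$$

With (A17), this proves (7). ∎

### 7. Dynamics: proof of Theorem 3

Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm for the normalized trace $\operatorname{tr}$. Write $O(t)=U^{-t}OU^t$ for the evolution of an operator.

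**Rings with $L\le\lambda^{-p}$.** Split $\mathcal W_2^\dagger Z_j\mathcal W_2=\hat Z^{\rm d}+\hat Z^{\rm od}$ into its diagonal and off-diagonal parts. Put

$$\mathcal M=\mathcal W\hat Z^{\rm d}\mathcal W^\dagger,\qquad Y=Z_j-\mathcal M.$$

By (A9), $\|\mathcal M(2)-\mathcal M\|\le2\varrho$. By (A10) and (A11), $Y$ is within $C\lambda/\theta$ of $\mathcal W\hat Z^{\rm od}\mathcal W^\dagger$.

The quantity $\|\hat Z^{\rm od}\|_2^2$ is the mean variance of $Z_j$ in the states $\mathcal W_2|s\rangle$. Lemma 4, (A17) and (A18) therefore give

$$\mathbb E\|Y\|_2^2=a\lambda+O(\lambda^{7/6}). \tag{A19}$$

The operator $\hat Z^{\rm od}$ connects only levels in the same sector. On the gap event of Lemma 4, divide its matrix elements by $1-e^{-i[E_B(\sigma)-E_B(\sigma')]}$ and conjugate by $\mathcal W$. Using (A9) and (A10), we obtain an operator $\Theta$ with

$$\|Y-\Theta+\Theta(2)\|\le C\lambda/\theta,\qquad\|\Theta\|\le C\lambda^{-4/3}. \tag{A20}$$

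For large $L_0$ we have $t_*\varrho\le\lambda^2$. Hence, for even $t\le t_*$,

$$1-C(t)=\tfrac12\|Z_j(t)-Z_j\|_2^2=\|Y\|_2^2-\operatorname{tr}[Y(t)Y]+O(\lambda^2).$$

The right side is at most $2\|Y\|_2^2+O(\lambda^2)$. With (A19), this gives (8) at even times.

By (A20), the average of $Y(t)$ over the even times in a window of length $T\ge\lambda^{-2}$ has norm $O(\lambda^{2/3})$. The averaged trace term thus has expectation $O(\lambda^{7/6})$. Failure of the gap event adds $O(\lambda^{4/3})$. This gives (9) at even times.

Finally, $(-1)^tZ_j(t)$ changes by $O(\lambda)$ in one period, and so does $\sqrt{1-C(t)}$. Odd times therefore change the estimates by only $O(\lambda^{3/2})$.

**Longer chains.** Form a ring of $L'=\lfloor\lambda^{-p}\rfloor$ sites from the couplings around $j$, and construct $\mathcal M$ and $\Theta$ on it. Both have the form $\mathcal WO\mathcal W^\dagger$, with $O$ supported on the unit containing $j$. We show that they are localized near $j$.

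Expand $\mathcal W_3O\mathcal W_3^\dagger$ in nested commutators. Every resulting label contains $j$. A label reaching distance $L'/10$ has weight at least $\lambda^{-cL'}$, because blocks occupy at most a fraction $\kappa$ of it. By (A5), these terms have total operator norm at most $\lambda^{cL'}\|O\|$.

Conjugation by $\mathcal W_2$ enlarges supports by a bounded amount. The generator of $\mathcal W_1$ has bounded range and local norm $O(\lambda/\theta)$. By the Lieb–Robinson bound [24], it spreads an operator a further distance $L'/10$ only with amplitude $\lambda^{cL'}$.

Up to errors $\lambda^{cL'}$, we may therefore take $\mathcal M$ and $\Theta$ to be supported within distance $L'/4$ of $j$. Two periods of the long chain act on such operators exactly as two periods of the auxiliary ring do. So (A19) and (A20) hold in the long chain, together with

$$\|\mathcal M(2)-\mathcal M\|\le\lambda^{cL'}.$$

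For small $\lambda$ we have $\exp(\lambda^{-p})\lambda^{cL'}\le\lambda^2$, and the preceding argument applies unchanged. ∎
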